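\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\com}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\P}{{\mathcal P}}
\renewcommand{\S}{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

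\begin{document}

\title{On the maximality of operator algebras without density\\ or conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the density axiom from the maximality theorem for subdiagonal algebras. If a normal faithful conditional expectation is multiplicative on a $\s$-weakly closed algebra $\A$ containing its range, then $\A=\A_{\max}\cap\overline{\A+\A^*}$. Moreover, $\overline{\A+\A^*}$ is determined by the normal representing functionals and satisfies a Kaplansky density theorem. These facts follow from a maximality theorem for all $\s$-weakly closed algebras containing no nonzero projection, in which no expectation appears. We also show that the density of $\A+\A^*$ alone does not make $\A$ maximal among the algebras with the same diagonal.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics subject classification:} 46L10, 46L52, 47L75.\\
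{\it Key words and phrases:} Subdiagonal algebra, maximality, representing functional, conditional expectation.}}

\section{Introduction}

Let $\M$ be a von Neumann algebra, $\D$ a von Neumann subalgebra with the same unit, and $\E:\M\to\D$ a normal faithful conditional expectation. A bar over a subset of $\M$ denotes its $\s$-weak closure. A $\s$-weakly closed subalgebra $\A\subset\M$ is {\it subdiagonal} with respect to $\E$ when
\begin{enumerate}[(i)]
\item $\overline{\A+\A^*}=\M$;
\item $\E(ab)=\E(a)\E(b)$ for $a,b\in\A$;
\item $\A\cap\A^*=\D$.
\end{enumerate}
Put $\A_0=\A\cap\ker\E$ and
$$\A_{\max}=\{x\in\M:\ \E(\A x\A_0)=\E(\A_0x\A)=0\}.$$
Arveson \cite{ar}, to whom these notions are due, showed that $\A_{\max}$ is the largest subdiagonal algebra containing $\A$. He asked whether $\A=\A_{\max}$ always holds.

Exel \cite{ex} proved this when $\E$ preserves a normal faithful tracial state. For $\s$-finite $\M$, Ji, Ohwada and Saito \cite{jos} found that maximality forces invariance under the modular group of every $\E$-invariant normal faithful state. Xu \cite{xu} obtained the converse by means of Haagerup's reduction theorem, and Labuschagne and Xu \cite{lx} extended this criterion to arbitrary von Neumann algebras. In a recent preprint, Ji \cite{ji} settles Arveson's problem: every $\s$-weakly closed subdiagonal algebra is maximal.

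All of these theorems assume (i). Many natural algebras satisfy only (ii) and (iii). Examples are tensor products of subdiagonal algebras, $H^\infty$ of a ball or of an annulus, and every $\s$-weakly closed algebra lying between $\D$ and a subdiagonal algebra. For them the space $\A_{\max}$, defined by the same formula, still contains $\A$, but it may be much larger and need not be an algebra.

\smallskip\noindent{\bf Question.} {\em What remains of maximality when the density axiom is dropped? What remains when no conditional expectation is given?}

\smallskip
Our main result answers the first part. A normal positive functional $\psi$ on $\M$ will be called {\it representing} if $\psi(\A_0)=0$, that is, if $\psi=\psi\circ\E$ on $\A$.

\begin{thm}\label{main}
Let $\M$ be an arbitrary von Neumann algebra and let $\A$ be a $\s$-weakly closed subalgebra satisfying {\rm(ii)} and {\rm(iii)}.
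\begin{enumerate}[\rm(a)]
\item We have
$$\A=\A_{\max}\cap\overline{\A+\A^*}.$$
In fact, every $x\in\overline{\A+\A^*}$ with $\E(x\A_0)=0$ belongs to $\A$.
\item An element $x\in\M$ belongs to $\overline{\A+\A^*}$ if and only if $\psi(x)=\psi(\E(x))$ for every representing functional $\psi$.
\item The unit ball of $\A+\A^*$ is $\s$-weakly dense in the unit ball of $\overline{\A+\A^*}$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The theorems of Exel, Xu and Ji are contained in the special case of (a) where (i) holds. In general, (a) embeds $\A_{\max}/\A$ into $\M/\overline{\A+\A^*}$, so
$$\dim(\A_{\max}/\A)\le\dim\big(\M/\overline{\A+\A^*}\big).$$
Both sides equal $2n$ for $\A=\com+z^{n+1}H^\infty\subset L^\infty(\mathbb T)$. By (a) and (b), $\A$ is always maximal among the $\s$-weakly closed algebras which satisfy (ii) and (iii) and have the same representing functionals. In the extreme case where all representing functionals are $\E$-invariant, (b) gives (i). Compare \cite{bl1,la}, where uniqueness of extensions is combined with an $L^2$-density hypothesis.

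\smallskip
We deduce Theorem \ref{main} from a statement that involves no expectation. For a subspace $\J\subset\M$, let
$$\P(\J)=\{\psi\in\M_*^+:\ \psi(\J)=0\},\qquad
\S(\J)=\{x\in\M:\ \psi(x)=0\ \hbox{ for all }\psi\in\P(\J)\}.$$
A family of normal positive functionals is {\it separating} if the supremum of their supports is $1$.

\begin{thm}\label{gen}
Let $\J$ be a $\s$-weakly closed subalgebra of $\M$ containing no nonzero projection.
\begin{enumerate}[\rm(a)]
\item $\P(\J)$ is separating.
\item $\overline{\J+\J^*}=\S(\J)$.
\item If $\Q\subset\P(\J)$ is separating, then
$$\J=\{x\in\overline{\J+\J^*}:\ \psi(xy)=0\ \hbox{ for all }y\in\J,\ \psi\in\Q\}.$$
\end{enumerate}
In particular, $\J$ is maximal among the $\s$-weakly closed subalgebras that lie in $\overline{\J+\J^*}$ and contain no nonzero projection.
\end{thm}

It follows that an algebra satisfying (i) is maximal subdiagonal as soon as its diagonal $\A\cap\A^*$ is complemented by a $\s$-weakly closed ideal (Corollary \ref{split}). One might hope that (i) alone makes $\A$ maximal among the algebras with the same diagonal. This is false.

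\begin{thm}\label{ex}
There are $\s$-weakly closed unital subalgebras $\A\subsetneq\B$ of a type {\rm I} von Neumann algebra $\M$ with separable predual such that $\overline{\A+\A^*}=\M$ and $\A\cap\A^*=\B\cap\B^*$.
\end{thm}

For commutative $\M$ and $\D=\com$, the description of an algebra by its representing measures belongs to the theory of abstract Hardy algebras (see \cite{bk}), and we claim no novelty in that case. That theory rests on a theorem of Hoffman and Rossi \cite{hr}, noncommutative versions of which appear in \cite{bfz,bl3}. We borrow from this circle of ideas the use of the Krein--\v Smulian theorem. For maximal subdiagonal algebras in $\s$-finite von Neumann algebras, Theorem \ref{main}(c) is due to Blecher and Labuschagne \cite{bl2}.

Our proofs use neither modular theory nor any of the earlier maximality theorems. In section 2 we approximate a selfadjoint element of $\S(\J)$ from one side by real parts of elements of $\J$. This produces a densely defined ``analytic completion'' of that element. Theorems \ref{main} and \ref{gen} are proved in section 3. The main difficulty is Theorem \ref{gen}(b), because the approximating real parts need not be bounded below. We overcome it by analytic continuation in a parameter which deforms the inner product. Section 4 contains two generalizations and the proof of Theorem \ref{ex}.

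\section{An approximation theorem of Hoffman--Rossi type}

In this section $\J$ is a $\s$-weakly closed subspace of $\M\ne0$ such that $y^2\in\J$ for all $y\in\J$. Then $\J$ is closed under the product $xy+yx$, so it contains all positive powers of its elements. The space $\S(\J)$ is selfadjoint and contains $\overline{\J+\J^*}$.

Inner products are linear in the first variable. Representations of $\M$ are normal and unital, and are suppressed from the notation. The support of $\psi\in\M_*^+$ is $s(\psi)$, and its GNS space and vector are $H_\psi$ and $\xi_\psi$.

We begin with an elementary fact. If $y\in\J$ and $\Re y\le c<\lambda$, then $\lambda-y$ is invertible and
\begin{equation}\label{res}
\|(\lambda-y)^{-1}\|\le(\lambda-c)^{-1},\qquad \lambda(\lambda-y)^{-1}-1\in\J .
\end{equation}
Indeed, for $\Re\mu>c$ both $\mu-y$ and its adjoint are bounded below by $\Re\mu-c$. The function $\mu(\mu-y)^{-1}-1$ is holomorphic on this half-plane. It takes values in $\J$ for large $|\mu|$ by the Neumann series, hence everywhere.

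\begin{lem}\label{cut}
Let $u=u^*\in\M$ with $\|u\|\le1$, and let $0<\e\le\frac12$. If $y\in\J$ and $\Re y\le u$, then $\hat y=y(1-\e y)^{-1}$ satisfies
$$\hat y\in\J,\qquad\|\hat y\|\le3/\e,\qquad\Re\hat y\le u+2\e .$$
\end{lem}

\begin{proof}
Since $\hat y=\e^{-1}((1-\e y)^{-1}-1)$, the first two assertions follow from \eqref{res}. Let $\M$ act faithfully on $H$ and let $f\in H$. Put $k=\hat yf$ and $g=f+\e k=(1-\e y)^{-1}f$. Then $yg=k$, so
$$\Re\la k,f\ra+\e\|k\|^2=\Re\la yg,g\ra\le\la ug,g\ra\le\la uf,f\ra+2\e\|f\|\|k\|+\e^2\|k\|^2.$$
Therefore $\Re\la k,f\ra-\la uf,f\ra\le2\e\|f\|\|k\|-\frac\e2\|k\|^2\le2\e\|f\|^2$.
\end{proof}

\begin{prop}\label{hr}
Let $u=u^*\in\M$ satisfy $\|u\|\le\frac12$ and $\psi(u)\ge0$ for all $\psi\in\P(\J)$. Then for every $0<\e\le\frac12$ there is $y_\e\in\J$ such that
\begin{equation}\label{app}
\|y_\e\|\le3/\e,\qquad\Re y_\e\le u+3\e .
\end{equation}
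\end{prop}

\begin{proof}
Let $\C$ be the set of selfadjoint $v\in\M$ such that for every $\delta>0$ some $y\in\J$ satisfies $\Re y\le v+\delta$. This is a convex cone containing $\M_+$ and $\Re\J$.

Let $v=v^*$ and $\|v\|\le\frac12$. Lemma \ref{cut}, applied to $v+\e$, shows that $v\in\C$ if and only if \eqref{app}, with $v$ in place of $u$, has a solution for every $\e\in(0,\frac12]$. For fixed $\e$, the existence of a solution is a $\s$-weakly closed condition on $v$, because the balls of $\J$ are $\s$-weakly compact. By the Krein--\v Smulian theorem, $\C$ is $\s$-weakly closed.

If $u\notin\C$, there is a hermitian $\psi\in\M_*$ with $\psi\ge0$ on $\C$ and $\psi(u)<0$. This functional is positive and vanishes on the real subspace $\Re\J$. Thus $\psi\in\P(\J)$, a contradiction.
\end{proof}

We call $(y_\e)$ an {\it approximating family} for $u$. Applying \eqref{app} to $\pm u$, for selfadjoint $u\in\S(\J)$, we obtain:
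\begin{equation}\label{sing}
\hbox{every positive functional on $\M$, normal or not, that vanishes on $\J$ vanishes on $\S(\J)$.}
\end{equation}

\begin{prop}\label{proj}
The projection $q=1-\bigvee_{\psi\in\P(\J)}s(\psi)$ is the largest projection in $\J$.
\end{prop}

\begin{proof}
A projection in $\J$ is annihilated by $\P(\J)$, so it is dominated by $q$. We show that $q\in\J$.

Since $q\in\S(\J)$, Proposition \ref{hr} and scaling give, for each $t\ge2$, an element $y_t\in\J$ with $\Re y_t\le t^{-1}-tq$. By \eqref{res}, $r_t=(1-y_t)^{-1}$ lies in $1+\J$ and $\|r_t\|\le(1-t^{-1})^{-1}\le2$. For a vector $f$ and $g=r_tf$ we have
$$t\|qg\|^2\le\Re\la(1-y_t)g,g\ra=\Re\la f,g\ra\le2\|f\|^2.$$
So a $\s$-weak cluster point $r$ of $(r_t)$, as $t\to\infty$, satisfies $r\in1+\J$, $\|r\|\le1$ and $qr=0$. If $\psi\in\P(\J)$, then $\psi(r)=\psi(1)$, whence
$$\psi\big((1-r)(1-r)^*\big)=\psi(rr^*)-\psi(1)\le0 .$$
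Thus $s(\psi)(1-r)=0$ for all such $\psi$, which means that $(1-q)r=1-q$. Together with $qr=0$ this gives $q=1-r\in\J$.
\end{proof}

For the rest of the section we assume that $\J$ contains no nonzero projection. Then $\P(\J)$ is separating by Proposition \ref{proj}.

Given $\Q\subset\P(\J)$ and a representation of $\M$ on $H$, let $\V(\Q,H)$ be the linear span of the vectors $V\xi_\psi$, where $\psi\in\Q$ and $V:H_\psi\to H$ is a bounded $\M$-module map. Then
\begin{equation}\label{dense}
\V(\Q,H)\hbox{ is dense in $H$ whenever $\Q$ is separating.}
\end{equation}
Indeed, in $H_\psi\oplus H$ the orbit of $\xi_\psi\oplus0$ under the commutant of $\M$ is dense in $s(\psi)(H_\psi\oplus H)$. Projecting onto $H$, we see that the vectors $V\xi_\psi$ are dense in $s(\psi)H$.

Next we define the conjugation operator of $\psi\in\P(\J)$. For $y\in\J$, taking real parts in $\psi(y^2)=0$ gives $\|(\Re y)\xi_\psi\|=\|(\Im y)\xi_\psi\|$. Let $L_\psi$ be the closure of $(\Re\J)\xi_\psi$, regarded as a real Hilbert space. Since $\Im\J=\Re\J$, the formula
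$$T_\psi\big((\Re y)\xi_\psi\big)=(\Im y)\xi_\psi$$
defines a real-linear isometry $T_\psi$ of $L_\psi$ onto itself.

\begin{lem}\label{conj}
Let $u=u^*\in\S(\J)$ with $\|u\|\le\frac12$, and let $(y_\e)$ be an approximating family for $u$. For every $\psi\in\P(\J)$ we have $u\xi_\psi\in L_\psi$, and
$$y_\e\xi_\psi\longrightarrow u\xi_\psi+iT_\psi(u\xi_\psi)\quad\hbox{weakly as }\e\to0.$$
\end{lem}

\begin{proof}
Put $p_\e=u+3\e-\Re y_\e$. Then $0\le p_\e\le4/\e$, and $\chi(p_\e)=3\e\chi(1)$ for every $\chi\in\P(\J)$. In particular $\|p_\e\xi_\psi\|^2\le12\psi(1)$. For $\chi\in\P(\J)$ and a bounded module map $V:H_\chi\to H_\psi$,
$$|\la p_\e\xi_\psi,V\xi_\chi\ra|\le\|V\|\,\psi(p_\e)^{1/2}\chi(p_\e)^{1/2}\longrightarrow0 .$$
By \eqref{dense}, $p_\e\xi_\psi\to0$ weakly, that is, $(\Re y_\e)\xi_\psi\to u\xi_\psi$ weakly. The lemma follows because $L_\psi$ is weakly closed and $T_\psi$ is weakly continuous.
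\end{proof}

\section{The proof}

This section proves Theorems \ref{gen} and \ref{main}. In the next three lemmas, $\J$ is as at the end of section 2, and $\Q\subset\P(\J)$ is separating. The first lemma does not require $\J$ to be an algebra.

\begin{lem}\label{max}
If $x\in\S(\J)$ and $\psi(xy+yx)=0$ for all $y\in\J$ and $\psi\in\Q$, then $x\in\J$.
\end{lem}

\begin{proof}
We may assume $\|x\|\le\frac12$. Write $x=u+iw$ with selfadjoint $u,w\in\S(\J)$, and let $(y_\e)$ be an approximating family for $u$.

Fix $\psi\in\Q$ and write $\xi=\xi_\psi$, $T=T_\psi$. By Lemma \ref{conj}, $u\xi$ and $w\xi$ lie in $L_\psi$. Let $y=a+ib\in\J$ with $a,b$ selfadjoint. The real part of the equation $\psi(xy+yx)=0$ gives
$$\Re\la w\xi,b\xi\ra=\Re\la u\xi,a\xi\ra=\Re\la T(u\xi),b\xi\ra .$$
The vectors $b\xi$ are dense in $L_\psi$, so $w\xi=T(u\xi)$. By Lemma \ref{conj}, $y_\e\xi\to x\xi$ weakly.

Now let $\M$ act faithfully on $H$ and put $\V=\V(\Q,H)$. We have shown that $y_\e f\to xf$ weakly for every $f\in\V$. Mazur's theorem, applied to finite tuples of vectors, yields a net $(z_i)$ of convex combinations of the $y_\e$ such that $\|z_if-xf\|\to0$ for all $f\in\V$. Note that $z_i\in\J$ and $\Re z_i\le2$.

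We conclude with the Trotter--Kato argument. For $\lambda>2$ the operators $(\lambda-z_i)^{-1}$ are uniformly bounded by \eqref{res}, and
$$(\lambda-z_i)^{-1}(\lambda-x)f-f=(\lambda-z_i)^{-1}(z_i-x)f\longrightarrow0,\qquad f\in\V .$$
As $(\lambda-x)\V$ is dense, $(\lambda-z_i)^{-1}\to(\lambda-x)^{-1}$ strongly and boundedly. By \eqref{res} again, $x(\lambda-x)^{-1}=\lambda(\lambda-x)^{-1}-1\in\J$. Multiplying by $\lambda$ and letting $\lambda\to\infty$, we get $x\in\J$.
\end{proof}

The next lemma is the key step. Its final limit is modelled on the virial theorem, according to which a commutator with a selfadjoint operator has zero mean in the eigenvectors of that operator.

\begin{lem}\label{virial}
If $\J$ is an algebra, then $\S(\J)=\overline{\J+\J^*}$.
\end{lem}

\begin{proof}
Let $\omega\in\M_*$ be hermitian with $\omega(\J)=0$, and let $u=u^*\in\S(\J)$ with $\|u\|\le\frac12$. By the Hahn--Banach theorem it suffices to prove that $\omega(u)=0$. Subtracting from $\omega$ a real multiple of a state in $\P(\J)$, we may assume that $\omega(1)=0$.

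Write $\omega=\omega_+-\omega_-$ with $\omega_\pm\in\M_*^+$, and put
$$H=H_{\omega_+}\oplus H_{\omega_-},\qquad\xi=\xi_{\omega_+}\oplus\xi_{\omega_-},\qquad F=1\oplus(-1).$$
Then $F$ commutes with $\M$, and $\omega(x)=\la x\xi,F\xi\ra$ for $x\in\M$. Let $G$ be the norm closure of $\com\xi+\J\xi$, and let $P$ be the projection onto $G$. Since $\J$ is an algebra, $\J G\subset G$. Also $F\xi\perp G$. Hence $K=PF|_G$ is a selfadjoint contraction on $G$ with $K\xi=0$.

Fix $f\in\V(\P(\J),H)$. Let $(y_\e)$ and $(y'_\e)$ be approximating families for $u$ and $-u$. The limit in Lemma \ref{conj} changes sign with $u$. So there is $g\in H$ such that
$$y_\e f\to g,\qquad y'_\e f\to-g\qquad\hbox{weakly}.$$
For $z$ in the connected open set $\Omega=\com\setminus[-1,1]$, define
$$f_z=f-(K-z)^{-1}P(F-z)f .$$
The map $z\mapsto f_z$ is holomorphic, and
\begin{equation}\label{orth}
f-f_z\in G,\qquad(F-z)f_z\perp G .
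\end{equation}

Suppose first that $z$ is real and $z<-1$. Then $h=F-z$ is positive and commutes with $\M$. Since $y_\e(f-f_z)\in G$, we obtain from \eqref{orth} and \eqref{app}
$$\Re\la y_\e f,hf_z\ra=\Re\la y_\e f_z,hf_z\ra=\la(\Re y_\e)h^{1/2}f_z,h^{1/2}f_z\ra\le\la(u+3\e)f_z,hf_z\ra .$$
Letting $\e\to0$ gives $\Re\la g,hf_z\ra\le\la uf_z,hf_z\ra$. The same computation with $y'_\e$ gives the reverse inequality. Thus for real $z<-1$,
\begin{equation}\label{id}
\la g,(F-\bar z)f_{\bar z}\ra+\la(F-z)f_z,g\ra=2\la uf_z,(F-\bar z)f_{\bar z}\ra .
\end{equation}
Both sides are holomorphic functions of $z\in\Omega$. Therefore \eqref{id} holds throughout $\Omega$.

Let $Q$ be the projection of $H$ onto $\ker K\subset G$, and let $z\to0$ along the imaginary axis. By the spectral theorem, the contractions $-z(K-z)^{-1}P$ converge strongly to $Q$. Consequently
$$zf_z\to QFf,\qquad\bar zf_{\bar z}\to QFf\qquad\hbox{in norm}.$$
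Multiply \eqref{id} by $z^2$. The left side becomes $O(|z|)$. The right side becomes $2\la u\,zf_z,(F-\bar z)\,\bar zf_{\bar z}\ra$. In the limit,
$$\la uQFf,FQFf\ra=0 .$$
This expression is continuous in $f$, so by \eqref{dense} it vanishes for every $f\in H$. Take $f=F\xi$. Then $QFf=Q\xi=\xi$, and we obtain $\omega(u)=\la u\xi,F\xi\ra=0$.
\end{proof}

\begin{lem}\label{side}
Assume that $\J$ is an algebra. If $x\in\overline{\J+\J^*}$ and $\psi(x\J)=0$ for all $\psi\in\Q$, then $\psi(\J x)=0$ for all $\psi\in\Q$.
\end{lem}

\begin{proof}
By convexity there are $a_i,b_i\in\J$ with $a_i+b_i^*\to x$ in the $\s$-strong$^*$ topology. For $\psi\in\Q$ the spaces $\J\xi_\psi$ and $\J^*\xi_\psi$ are orthogonal, and $x^*\xi_\psi\perp\J\xi_\psi$ by hypothesis. Since $a_i^*\xi_\psi+b_i\xi_\psi\to x^*\xi_\psi$, we get $b_i\xi_\psi\to0$. Hence $b_if\to0$ for all $f\in\V(\Q,H)$, in any representation $H$.

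Fix $\psi\in\Q$. The net $b_i^*\xi_\psi$ converges to the projection $\eta$ of $x\xi_\psi$ onto the closure of $\J^*\xi_\psi$. For $f\in\V(\Q,H_\psi)$ we have $\la\eta,f\ra=\lim\la\xi_\psi,b_if\ra=0$. So $\eta=0$ by \eqref{dense}, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Part (a) follows from Proposition \ref{proj}, and (b) is Lemma \ref{virial}. In (c) the inclusion $\subset$ is clear, and the other follows from Lemmas \ref{side} and \ref{max}. Finally, let $\K$ be a $\s$-weakly closed algebra without nonzero projections such that $\J\subset\K\subset\overline{\J+\J^*}$. Then $\Q=\P(\K)$ is separating by (a), and (c) gives $\K\subset\J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\J=\A_0$. This is a $\s$-weakly closed algebra, and it contains no nonzero projection because $\E$ is faithful. The representing functionals are the elements of $\P(\J)$.

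(b) The set $\{x:\ x-\E(x)\in\S(\J)\}$ is $\s$-weakly closed and contains $\A+\A^*$. By Theorem \ref{gen}(b) it is contained in $\D+\overline{\J+\J^*}\subset\overline{\A+\A^*}$. So it equals $\overline{\A+\A^*}$.

(a) Clearly $\A\subset\A_{\max}\cap\overline{\A+\A^*}$. Let $x\in\overline{\A+\A^*}$ satisfy $\E(x\J)=0$, and put $x_0=x-\E(x)$. Then $x_0\in\overline{\J+\J^*}$ and $\E(x_0\J)=0$. Theorem \ref{gen}(c), with $\Q=\{\rho\circ\E:\ \rho\in\D_*^+\}$, gives $x_0\in\J$. Thus $x\in\A$.

(c) Put $X=\A+\A^*$. Let $x\in\overline X$ with $\|x\|\le1$, and let $\omega\in\M_*$ with $\|\omega|_X\|\le1$. By the bipolar theorem it is enough to show that $|\omega(x)|\le1$. Choose $\theta\in\M^*$ with $\|\theta\|\le1$ and $\theta=\omega$ on $X$.

We work in the von Neumann algebra $\N=\M^{**}$, on which $\omega$ and $\theta$ are normal functionals. Let $\widetilde\J$, $\widetilde\A$, $\widetilde X$ be the $\s$-weak closures of $\J$, $\A$, $X$ in $\N$. Then $\omega=\theta$ on $\widetilde X$. Let $q$ be the largest projection of the algebra $\widetilde\J$, given by Proposition \ref{proj}, and put $e=1-q\in\widetilde\A$.

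The canonical normal $*$-homomorphism $\kappa:\N\to\M$ maps $\widetilde\J$ into $\J$, so $\kappa(q)=0$. Since $\omega=\omega\circ\kappa$, we have $\omega(x)=\omega(exe)$.

The algebra $\J_1=e\widetilde\J e=\widetilde\J\cap e\N e$ is $\s$-weakly closed in $e\N e$ and contains no nonzero projection. Let $\chi$ be a normal positive functional on $e\N e$ vanishing on $\J_1$. Then $\chi(e\,\cdot\,e)$ restricts to a positive functional on $\M$ vanishing on $\J$. By (b) and \eqref{sing}, it annihilates $x_0=x-\E(x)$. Theorem \ref{gen}(b), applied to $\J_1\subset e\N e$, now shows that $ex_0e\in\widetilde X$. Also $e\E(x)e\in\widetilde\A$. Hence $exe\in\widetilde X$, and $|\omega(x)|=|\theta(exe)|\le1$.
\end{proof}

\section{Generalizations and a counterexample}

We first show that, under the density axiom, the expectation need not be given in advance.

\begin{cor}\label{split}
Let $\A$ be a $\s$-weakly closed unital subalgebra of $\M$ with $\overline{\A+\A^*}=\M$, and put $\D=\A\cap\A^*$. Suppose that $\A=\D+\J$, where $\J$ is a $\s$-weakly closed two-sided ideal of $\A$ with $\D\cap\J=0$. Then there is exactly one conditional expectation $\E:\M\to\D$ vanishing on $\J$. It is normal and faithful, and $\A$ is a maximal subdiagonal algebra with respect to it.
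\end{cor}

\begin{proof}
Every projection of $\A$ lies in $\D$. So $\J$ contains no nonzero projection, and $\P(\J)$ is separating. Let $H=\bigoplus_{\psi\in\P(\J)}H_\psi$. Let $G\subset H$ be the direct sum of the closures of the spaces $\D\xi_\psi$, and let $P$ be the projection onto $G$.

The map $d\mapsto d|_G$ is a faithful normal representation of $\D$, and $P\J P=0$ because $\D\J\D\subset\J$. The normal map $x\mapsto Px|_G$ therefore sends the dense subspace $\D+\J+\J^*$, and hence all of $\M$, into the von Neumann algebra $\D|_G$. Define $\E(x)\in\D$ by $\E(x)|_G=Px|_G$.

This is a normal conditional expectation vanishing on $\J$, so it is multiplicative on $\A$. It is faithful since $\psi\circ\E=\psi$ for all $\psi\in\P(\J)$. Theorem \ref{main}(a) gives $\A=\A_{\max}$. Finally, $\ker\E\subset\S(\J)$. By \eqref{sing}, any conditional expectation onto $\D$ that vanishes on $\J$ vanishes on $\ker\E$, and so equals $\E$.
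\end{proof}

Next, maximality survives when associativity is dropped. A {\it Jordan subalgebra} of $\M$ is a subspace closed under squares.

\begin{cor}\label{jordan}
Let $\J\subset\K$ be $\s$-weakly closed Jordan subalgebras of $\M$ containing no nonzero projection. If $\K\subset\overline{\J+\J^*}$, or merely $\K\subset\S(\J)$, then $\K=\J$.
\end{cor}

\begin{proof}
The family $\Q=\P(\K)$ is separating by Proposition \ref{proj}. Apply Lemma \ref{max} to each $x\in\K$.
\end{proof}

It remains to prove Theorem \ref{ex}. That $\A+\A^*$ can be dense for algebras far from triangular is known from the work of Anoussis, Katavolos and Lambrou \cite{akl} on algebras with two invariant subspaces. Our example uses infinitely many similarities built from free generators.

\begin{proof}[Proof of Theorem \ref{ex}]
Let $\Gamma$ be the free group on $\gamma_0,\gamma_1,\dots$, and let $H=\ell^2(\Gamma)$, with canonical basis $(\delta_t)$. Let $u_j$ be the unitary given by $u_j\delta_t=\delta_{\gamma_jt}$. Choose a projection $p\ne0,1$ in the von Neumann algebra generated by $u_0$. Put
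$$h_0=1,\qquad h_j=3+p+j^{-1}(u_j+u_j^*)\quad(j\ge1),\qquad s_j=h_j^{1/2}.$$
Then $1\le h_j\le6$, and $h_j\to3+p$ in norm. Let $\M=\prod_{j\ge0}B(H)$, and define an injective homomorphism $\pi:B(H)\to\M$ by
$$\pi(a)=(s_jas_j^{-1})_{j\ge0}.$$
With $\T=\{a\in B(H):\ (1-p)ap=0\}$, set $\A=\pi(\T)$ and $\B=\pi(B(H))$. Since the $0$-th coordinate of $\pi(a)$ is $a$, these unital algebras are $\s$-weakly closed and $\A\ne\B$.

We first compare the diagonals. Suppose that $\pi(a)^*\in\B$. The $0$-th coordinate shows that $\pi(a)^*=\pi(a^*)$. The other coordinates show that $a^*$ commutes with every $h_j$, and hence with $p$. So $a,a^*\in\T$ and $\pi(a)\in\A\cap\A^*$. This proves that $\B\cap\B^*=\A\cap\A^*$.

To prove density, consider a hermitian normal functional on $\M$ vanishing on $\A$. It is given by selfadjoint trace class operators $\rho_j$ with $\sum_j\|\rho_j\|_1<\infty$. Put $r_j=s_j^{-1}\rho_js_j^{-1}$ and $R=\sum_jr_jh_j$. Then $\Tr(Ra)=0$ for all $a\in\T$. If $a$ commutes with $p$, then $a,a^*\in\T$, and therefore
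\begin{equation}\label{comm}
0=\Tr\big((R-R^*)a\big)=\sum_{j\ge1}j^{-1}\Tr\big(r_j[u_j+u_j^*,a]\big).
\end{equation}

Fix $j\ge1$ and $s\in\Gamma$. The graph on $\Gamma$ with edges $\{t,\gamma_it\}$ is a tree. Remove the edge $\{s,\gamma_js\}$, and let $m$ be the operator of multiplication by the indicator function of the component containing $s$. Then $m$ commutes with $u_i$ for $i\ne j$, while $[u_j,m]$ is the matrix unit sending $\delta_s$ to $\delta_{\gamma_js}$. Right translations commute with all the $u_i$, so we may multiply $m$ by them.

As $s$ and the right translation vary, we obtain for every matrix unit $v$ an operator $a$ such that $[u_j,a]=v$ and $[u_i,a]=0$ for $i\ne j$. Such an $a$ commutes with $p$, and $[u_j^*,a]=-u_j^*vu_j^*$. Now \eqref{comm} reads
$$\Tr\big((r_j-u_j^*r_ju_j^*)v\big)=0.$$
Hence $r_j=u_j^*r_ju_j^*$, and so $\|r_jf\|=\|r_ju_j^{-n}f\|$ for all $f\in H$ and $n\ge1$. Since $r_j$ is compact and $u_j^{-n}\to0$ weakly, $r_j=0$.

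Thus $\rho_j=0$ for $j\ge1$. The selfadjoint operator $R=\rho_0$ then annihilates $\T+\T^*=B(H)$, so it is zero too. This proves that $\overline{\A+\A^*}=\M$.
\end{proof}

Two questions are left open. We do not know whether an example as in Theorem \ref{ex} exists in a finite von Neumann algebra. Nor do we know whether Theorem \ref{gen}(b) holds for Jordan subalgebras: the proof of Lemma \ref{virial} needs the invariance of the subspace $G$.

\end{document}
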